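\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exponents of the Thue--Morse continued fraction]
{On the exponents of approximation\\ of the Thue--Morse continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

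\begin{abstract}
We show that the Mahler and Koksma exponents of a Thue--Morse
continued fraction are both equal to $3$ in degree $2$, and both
equal to $n$ in each degree $n$ for which $n+1$ is a power of $2$.
The proof constructs auxiliary polynomials over a ring of sequences
by means of a Hilbert function. Their linear independence comes from
a sharp zero estimate, obtained by degeneration to the Thue--Morse
power series and reduction modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $a$ and $b$ be distinct positive integers, and let
$\varepsilon_0,\varepsilon_1,\dots\in\{1,-1\}$ be the coefficients of
the Thue--Morse series
\[
 \Theta(z)=\sum_{i\ge0}\varepsilon_iz^i=\prod_{k\ge0}\big(1-z^{2^k}\big).
\]
Put $a_i=a$ if $\varepsilon_i=1$ and $a_i=b$ otherwise. In \cite{Q},
M.~Queff\'elec proved the transcendence of the \emph{Thue--Morse
continued fraction}
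\[
 \xi=[0;a_0,a_1,a_2,\dots]=[0;a,b,b,a,b,a,a,b,\dots].
\]
How far $\xi$ is from being algebraic is measured by two sequences of
exponents. Write $H(P)$ for the largest absolute value of the
coefficients of a polynomial $P$, and $H(\alpha)$ for the height of
the minimal polynomial over $\bZ$ of an algebraic number $\alpha$.
Mahler's exponent $w_n(\xi)$ and Koksma's exponent $w_n^*(\xi)$ are
the suprema of the numbers $w$ for which, respectively,
\[
 0<|P(\xi)|\le H(P)^{-w}
 \et
 0<|\xi-\alpha|\le H(\alpha)^{-w-1}
\]
have infinitely many solutions $P\in\bZ[T]$ and $\alpha$ of degree at
most $n$. Dirichlet's box principle gives $w_n(\xi)\ge n$.

The transcendence measures which B.~Adamczewski and Y.~Bugeaud
derived from the quantitative subspace theorem \cite{ABb,Bc} show that
$\xi$ is an $S$-number or a $T$-number, with bounds for $w_n(\xi)$
that grow faster than any power of $n$. In degree two, Queff\'elec's
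approximations give $w_2^*(\xi)\ge7/3$, while the palindromes used in
\cite{ABa} give $w_2(\xi)\ge3$ by transference. Bugeaud \cite{Bd}
studied $w_2$ and $w_2^*$ on automatic continued fractions and
computed them for words with very long repetitions, which the
Thue--Morse word does not have. With G.-N.~Han \cite{BH}, he also
studied the exponents of the analogue of $\xi$ in characteristic two,
which is algebraic of degree four. To our knowledge, no value
$w_n(\xi)$ or $w_n^*(\xi)$ with $n\ge2$ was known for the real number
$\xi$. We settle the quadratic case, and infinitely many others.

\begin{theorem}
\label{thm:main}
We have $w_2(\xi)=w_2^*(\xi)=3$. Moreover,
\[
 w_n(\xi)=w_n^*(\xi)=n
 \quad\text{for each $n=2^r-1$ with $r\ge1$.}
\]
\end{theorem}

For the other degrees we do not obtain the exact value, but only the
bound $w_n(\xi)\le 2n-1$ which follows by monotonicity.

In Section \ref{sec:ring} we attach a ring of sequences to the
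convergents of $\xi$. We use there the technique of D.~Roy and
\'E.~Villani \cite{RV}, in which growth rates define a valuation on
such a ring and elements are counted through a Hilbert function. As
in Mahler's method, this yields auxiliary polynomials which can be
specialized along an orbit. The construction depends on an estimate
for $\Theta$ that is proved in Section \ref{sec:adic}. In Section
\ref{sec:applic} we deduce the second assertion of the theorem by
Siegel's determinant argument, and in Section \ref{sec:quad} we exhibit
the quadratic approximations needed for the first one.

\section{A ring of sequences}
\label{sec:ring}

\subsection{An estimate for the Thue--Morse series}
We denote by $\ord$ the order of vanishing of a power series at the
origin. The following result will be needed in \S\ref{subsec:zero}.
Its proof, in Section \ref{sec:adic}, does not depend on the present
section.

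\begin{theorem}
\label{thm:series}
Let $N\ge1$ be a power of $2$. There is a constant $C_N\ge0$ such that,
for any integer $\ell\ge0$ and any $g_0,\dots,g_{N-1}\in\bR[z]$ of
degree at most $\ell$, not all zero, we have
\[
 \ord\big(g_0+g_1\Theta+\dots+g_{N-1}\Theta^{N-1}\big)\le N\ell+C_N.
\]
\end{theorem}

The case $N=2$ follows from the non-vanishing of Hankel determinants
proved by J.-P.~Allouche, J.~Peyri\`ere, Z.-X.~Wen and Z.-Y.~Wen
\cite{APWW}, which Bugeaud applied to irrationality exponents in
\cite{Bb}.

\subsection{The Thue--Morse matrices}
\label{subsec:matrices}
Define
\[
 A_0=\begin{pmatrix}a&1\\1&0\end{pmatrix},\quad
 B_0=\begin{pmatrix}b&1\\1&0\end{pmatrix},\quad
 A_{k+1}=A_kB_k,\quad B_{k+1}=B_kA_k .
\]
Let $q_k$ and $p_k$ be the upper and lower entries of the first column
of $A_k$. Then $p_k/q_k=[0;a_0,\dots,a_{2^k-1}]$. For $k\ge1$, the
matrices $A_k$ and $B_k$ have determinant $1$ and equal traces, and
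the largest entry of each is the upper left one. Hence
\begin{equation}
\label{eq:cf}
 |\xi-p_k/q_k|\le q_k^{-2}
 \et
 q_{k+1}\asymp q_k^2 .
\end{equation}
The symmetric matrix
\[
 E=\begin{pmatrix}ab&a+b\\a+b&-ab\end{pmatrix}
  =A_1-B_1^{-1}=B_1-A_1^{-1}
\]
satisfies $E^2=\delta I$ with $\delta=-\det E>0$, and
$EA_1=B_1A_1-I=B_1E$. So the involution $A\mapsto A'=EAE^{-1}$
exchanges $A_1$ and $B_1$, and therefore exchanges $A_k$ and $B_k$ for
all $k\ge1$. Thus $A_{k+1}=\psi(A_k)$ for $k\ge1$, where
\begin{equation}
\label{eq:psi}
 \psi(A)=AA'=\delta^{-1}(AE)^2=I+\delta^{-1}\tr(AE)\,AE
 \qquad (A\in\SL_2(\bC)).
\end{equation}
The last equality is the Cayley--Hamilton theorem for $AE$. It is a
matrix form of the classical Thue--Morse trace identities (see
\cite{AP}).

Let $Y$ denote the affine quadric of symmetric matrices
\[
 \ux=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix}
 \quad\text{with}\quad x_0x_2-x_1^2=1 .
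\]
It is stable under $\ux\mapsto\ux'$, hence also under the map
$\Phi(\ux)=\psi(\psi(\ux))=\ux\,\ux'\,\ux'\,\ux$. Since
$A_2=A_0B_0B_0A_0$ is symmetric, the matrices $\ux_k=A_{2k}$ $(k\ge1)$
are integer points of $Y$ with $\ux_{k+1}=\Phi(\ux_k)$. Putting
$Q_k=q_{2k}$, we get from \eqref{eq:cf} and $\det\ux_k=1$ that
\begin{equation}
\label{eq:limit}
 Q_{k+1}\asymp Q_k^4
 \et
 \lim_{k\to\infty}Q_k^{-1}\ux_k
 =\begin{pmatrix}1&\xi\\ \xi&\xi^2\end{pmatrix}.
\end{equation}

\subsection{Degree and growth}
Put $R=\bQ[x_0,x_1,x_2]/(x_0x_2-x_1^2-1)$, and let $K$ be its field
of fractions. We write $R_{\le d}$ for the image in $R$ of the
polynomials of degree at most $d$. For a non-zero $g\in R$, we let
$\deg g$ be the least $d$ with $g\in R_{\le d}$, and we put
$\deg0=-\infty$.

\begin{lemma}
\label{lemma:growth}
Each non-zero $g\in R$ satisfies $|g(\ux_k)|\asymp Q_k^{\deg g}$ for
all large $k$.
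\end{lemma}

\begin{proof}
Let $g^*$ be the top homogeneous part of a representative of $g$ of
least degree. It is not divisible by $x_0x_2-x_1^2$, so
$g^*(1,T,T^2)\neq0$. By \eqref{eq:limit}, the ratio
$g(\ux_k)/Q_k^{\deg g}$ tends to $g^*(1,\xi,\xi^2)$, which is non-zero
since $\xi$ is transcendental \cite{Q}.
\end{proof}

So $g\mapsto(g(\ux_k))_{k\ge1}$ identifies $R$ with a ring of
sequences, and $-\deg$ is a valuation on it. We extend this valuation
to $K$, where the lemma remains valid, and then to the completion
$\widehat K$ of $K$.

For $j\ge0$, let $x_0^{(j)},x_1^{(j)},x_2^{(j)}\in R$ be the entries
of $\Phi^j(\ux)$, and put $\xi_j=x_1^{(j)}/x_0^{(j)}$. By
\eqref{eq:limit} and Lemma \ref{lemma:growth}, each $x_i^{(j)}$ has
degree $4^j$. By \eqref{eq:cf}, we also have, for fixed $j$,
\begin{equation}
\label{eq:xij}
 |\xi-\xi_j(\ux_k)|\le Q_{k+j}^{-2}\ll Q_k^{-2\cdot4^j}.
\end{equation}
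Hence $\deg(\xi_{j+1}-\xi_j)\le-2\cdot4^j$, and $(\xi_j)_{j\ge0}$
converges to an element $\Xi$ of $\widehat K$ with
\begin{equation}
\label{eq:Xi}
 \deg\Xi=\deg\xi_j=0
 \et
 \deg(\Xi-\xi_j)\le-2\cdot4^j .
\end{equation}
For $F=\sum F_iT^i\in R[T]$, we put $h(F)=\max_i\deg F_i$, and we
denote by $F(\ux_k;T)\in\bQ[T]$ its specialization at $\ux_k$. We
write $R[T]_{\le n}$ for the polynomials of degree at most $n$ in $T$.

\begin{lemma}
\label{lemma:special}
If $F\in R[T]$ and $\deg F(\Xi)\le-\tau$, then
$|F(\ux_k;\xi)|\ll Q_k^{-\tau}$.
\end{lemma}

\begin{proof}
Choose $j$ with $h(F)-2\cdot4^j\le-\tau$. Then
$\deg F(\xi_j)\le-\tau$ by \eqref{eq:Xi}, and it remains to apply
Lemma \ref{lemma:growth} and \eqref{eq:xij}.
\end{proof}

\subsection{A zero estimate}
\label{subsec:zero}
Near the curve of $Y$ on which $\ux$ commutes with $E$, the first
order term of $\Xi$ is given by $\Theta$. That curve has two points at
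infinity. By choosing the right one, we halve the degree in $T$ of the
polynomial under study, and this makes the next estimate sharp.

\begin{proposition}
\label{prop:zero}
Let $n=2^r-1$ with $r\ge1$. There is a constant $C$ such that each
non-zero $F\in R[T]_{\le n}$ satisfies
$\deg F(\Xi)\ge -n\,h(F)-C$.
\end{proposition}

\begin{proof}
Put $\ell=h(F)$ and $N=(n+1)/2$. Let $\tau\ge0$ be an integer with
$\deg F(\Xi)\le-\tau$. We show that $\tau\le n\ell+2C_N+1$.

View $F$ as the binary form
$F(\ux;\uy)=\sum_{i=0}^nF_i(\ux)y_0^{n-i}y_1^i$ in a column vector
$\uy$, and fix $j$ such that $M=4^j\ge\ell+\tau$. By \eqref{eq:Xi},
the element $\sum F_i\xi_j^i$ has degree at most $-\tau$. As
$\det\Phi^j(\ux)=1$, each column $\uu\in\bQ^2$ satisfies
\[
 \Phi^j(\ux)\uu
 =(u_0+u_1\xi_j)\,x_0^{(j)}\begin{pmatrix}1\\ \xi_j\end{pmatrix}
  +\begin{pmatrix}0\\ u_1/x_0^{(j)}\end{pmatrix}.
\]
So $F(\ux;\Phi^j(\ux)\uu)$ has degree at most
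$\max\{nM-\tau,\ \ell+(n-2)M\}=nM-\tau$. Since it is a polynomial in
$\uu$, we obtain
\begin{equation}
\label{eq:star}
 F\big(\ux;\Phi^j(\ux)\uu\big)\in\bR\otimes R_{\le nM-\tau}
 \quad\text{for all $\uu\in\bR^2$.}
\end{equation}

From now on we allow $F_i\in\bR\otimes R_{\le\ell}$. For any real
orthogonal matrix $O$, the property \eqref{eq:star} is preserved if we
replace $E$ by $O^{-1}EO$ and $F$ by $F(O\ux O^{-1};O\uy)$. As $E$ is
symmetric with trace zero, and as $\Phi$ depends on $E$ only up to a
scalar, we may assume that $E=\mathrm{diag}(1,-1)$. We are still free
to use $O=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
which preserves $\Phi$ and $x_1$, exchanges $x_0$ with $x_2$, and
reverses the order of the coefficients of $F$.

Let $\nu_i$ be the exponent of the largest power of $x_1$ dividing
$F_i$ in $\bR\otimes R$, with $\nu_i=\infty$ if $F_i=0$. Let $I_+$ and
$I_-$ be the sets of indices at which $\nu_i+i$ and $\nu_i-i$ are
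respectively minimal. For $i\in I_+$ and $i'\in I_-$, adding the
inequalities $\nu_i+i\le\nu_{i'}+i'$ and $\nu_{i'}-i'\le\nu_i-i$ gives
$i\le i'$. Thus $\max I_+<N$ or $\min I_-\ge N$. The above symmetry
replaces $I_+$ by $n-I_-$, so we may assume that
\[
 I_+\subseteq\{0,\dots,N-1\}.
\]

Now map $\bR\otimes R$ to $\bR[w,w^{-1},\rho]$ by
\[
 x_0=1/w,\qquad x_1=\rho/w,\qquad x_2=(\rho^2+w^2)/w .
\]
For $g\in\bR\otimes R_{\le d}$, the product $w^dg$ lies in
$\bR[w,\rho]$ and has degree at most $2d$ in $w$. Setting $\rho=0$
induces an isomorphism from $(\bR\otimes R)/(x_1)$ onto
$\bR[w,w^{-1}]$. So, whenever $F_i\neq0$, we have
\[
 w^\ell F_i\equiv g_i(w)\rho^{\nu_i}\pmod{\rho^{\nu_i+1}}
\]
for a non-zero $g_i\in\bR[w]$ of degree at most $2\ell$. Moreover,
\[
 w^M\Phi^j(\ux)=\prod_{i=0}^{M-1}
 \begin{pmatrix}1&\varepsilon_i\rho\\
                \varepsilon_i\rho&\rho^2+w^2\end{pmatrix},
\]
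with factors ordered from left to right. By induction from the right,
the entries $y_0,y_1$ of the first column of this product satisfy
\[
 y_0\equiv1
 \et
 y_1\equiv\rho\sum_{i=0}^{M-1}\varepsilon_iw^{2i}\pmod{\rho^2}.
\]
By \eqref{eq:star}, the polynomial $\sum_iw^\ell F_i\,y_0^{n-i}y_1^i$
is divisible by $w^{\ell+\tau}$. Take its coefficient of $\rho^\mu$,
where $\mu=\min_i(\nu_i+i)$. As $2M\ge\ell+\tau$, we find
\[
 \sum_{i\in I_+}g_i(w)\,\Theta(w^2)^i\equiv0\pmod{w^{\ell+\tau}}.
\]
Write $g_i(w)=g_{i,0}(w^2)+wg_{i,1}(w^2)$, and choose
$\sigma\in\{0,1\}$ such that the polynomials $g_{i,\sigma}$ with
$i\in I_+$ are not all zero. They have degree at most $\ell$, and
$\sum_{i\in I_+}g_{i,\sigma}\Theta^i$ vanishes to order at least
$(\ell+\tau-1)/2$. Theorem \ref{thm:series} therefore gives
$\ell+\tau-1\le(n+1)\ell+2C_N$, as required.
\end{proof}

\subsection{The Hilbert function of a graph}
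The dimension of $R_{\le d}$ is quadratic in $d$. To reach
Dirichlet's exponent we need instead spaces whose dimension grows
linearly with the degree, as on a curve. They exist because the
topological degree of $\Phi$ is smaller than the square of its degree.
This is the condition under which S.~Boucksom, C.~Favre and M.~Jonsson
\cite{BFJ} obtain an eigenclass of square zero.

Fix $j\ge0$ and put $\lambda=4^j$. Let $V(s,t)$ be the span over $\bQ$
of the products $f\cdot(g\circ\Phi^j)$ with $f\in R_{\le s}$ and
$g\in R_{\le t}$. It is contained in $R_{\le s+\lambda t}$.

\begin{lemma}
\label{lemma:hilbert}
There is a number $\kappa$ with $0\le\kappa\le\lambda$ such that, for
all large $s$ and $t$,
\[
 \dim V(s,t)=s^2+2\lambda st+\kappa t^2+O(s+t),
\]
where the implied constant may depend on $j$.
\end{lemma}

\begin{proof}
This dimension is the bigraded Hilbert function of the closure
$\Gamma$ in $\bP^3\times\bP^3$ of the graph of
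$\Phi^j\colon Y\to Y$, an irreducible surface. By van der Waerden's
theorem \cite{W}, it agrees for large $s$ and $t$ with a polynomial of
degree $2$ whose quadratic part is $(d_0s^2+2d_1st+d_2t^2)/2$. Here
$d_i$ is the number of complex points of $\Gamma$ on $2-i$ general
hyperplanes of the first factor and $i$ general hyperplanes of the
second. These points lie on the graph itself, since its complement in
$\Gamma$ has dimension at most $1$. In particular $d_0=\deg Y=2$.

A general hyperplane cuts the projective closure of $Y$ in a smooth
conic. This conic meets the plane at infinity transversally, in two
points at which the top homogeneous part of $x_0^{(j)}$ does not
vanish. On the conic, a general linear combination of
$1,x_0^{(j)},x_1^{(j)},x_2^{(j)}$ thus has exactly two poles, each of
order $\lambda$. So $d_1=2\lambda$.

By \eqref{eq:psi}, if $\psi(A)\neq I$ then $\psi(A)$ determines $A$ up
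to a scalar, hence up to sign. Since $\psi(I)=I$, a point of $Y$ other
than $I$ has at most $2^{2j}=\lambda$ preimages under
$\Phi^j=\psi^{2j}$. A general line meets $Y$ in two such points, so
$d_2\le2\lambda$.
\end{proof}

\begin{corollary}
\label{cor:linear}
Let $t^*$ be a positive integer, and suppose that
$\lambda\ge2(t^*)^2$. For each large integer $m$, on putting
$L=\lambda m$ and $V_t=V(L,tm)$, we have
\[
 V_t\subseteq R_{\le(t+1)L}
 \et
 2tL^2\le\dim V_t\le(2t+2)L^2
 \qquad(t=1,\dots,t^*).
\]
\end{corollary}

\begin{proof}
As $m\to\infty$, the ratio $\dim V_t/L^2$ tends to
$2t+1+\kappa t^2/\lambda^2$, which lies in $[2t+1,2t+3/2]$.
\end{proof}

\subsection{Auxiliary polynomials}
We now combine this count with the zero estimate.

\begin{theorem}
\label{thm:aux}
Let $n=2^r-1$ with $r\ge1$, put $c=2(n+1)(n+2)$, and let $D>c$ be an
integer. There is a positive integer $\lambda$ such that, for each
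large multiple $L$ of $\lambda$, there exist $n+1$ polynomials
$F\in R[T]_{\le n}$, linearly independent over $K$, with
\begin{equation}
\label{eq:aux}
 h(F)\le(D+1)L
 \et
 \deg F(\Xi)\le-(nD-c)L .
\end{equation}
\end{theorem}

\begin{proof}
Put $t^*=D+4n(n+1)D$, choose $\lambda=4^j\ge2(t^*)^2$, and use the
notation of Corollary \ref{cor:linear} for a large integer $m$. Choose
$J\ge j$ such that $M=4^{J-j}$ satisfies
\[
 (n+1)Dm\le M<4(n+1)Dm,
\]
and put $e=\lceil nM/m\rceil$. Then $2nD\le e\le4n(n+1)D$. To each
polynomial $F=\sum_{i=0}^nF_iT^i$ we attach an additional coordinate
\[
 F_{n+1}=\big(x_0^{(J)}\big)^nF(\xi_J)
 =\sum_{i=0}^nF_i\,\big(x_0^{(J)}\big)^{n-i}\big(x_1^{(J)}\big)^i,
\]
which depends $K$-linearly on $F$. Suppose that
$F_0,\dots,F_n\in V_D$. Since
$x_i^{(J)}=x_i^{(J-j)}\circ\Phi^j$ with $x_i^{(J-j)}\in R_{\le M}$, we
have $F_{n+1}\in V_{D+e}$. The degree of $(x_0^{(J)})^n$ is
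$n\lambda M\ge(e-1)L$ and, by \eqref{eq:Xi}, that of
$F(\Xi)-F(\xi_J)$ is at most $(D+1)L-2\lambda M\le-2nDL$. Therefore
\begin{equation}
\label{eq:value}
 \deg F(\Xi)\le\max\big\{\deg F_{n+1}-(e-1)L,\ -2nDL\big\}.
\end{equation}

Put $t_0=\dots=t_n=D$ and $t_{n+1}=e-nD+c-2$. Let $\cF$ be the
$\bQ$-vector space of the polynomials $F$ with $F_i\in V_{t_i}$ for
$i=0,\dots,n+1$. By \eqref{eq:value}, they all satisfy
\eqref{eq:aux}. As $1\le t_{n+1}\le D+e\le t^*$, Corollary
\ref{cor:linear} gives
\[
 \dim\cF\ge(n+1)\dim V_D-\dim V_{D+e}+\dim V_{t_{n+1}}
 \ge(2c-6)L^2 .
\]

It remains to show that the $K$-span of $\cF$ has dimension $n+1$.
Suppose that it has dimension $d\le n$. Embed it in $K^{n+2}$ by the
coordinates $F_i\,x_0^{-t_iL}$ $(0\le i\le n+1)$. In the matrix of a
basis, choose a $d\times d$ minor of largest degree, and let $S$ be the
corresponding set of $d$ indices. By Cramer's rule, each coordinate
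is, on this subspace, a linear combination of those with index in $S$,
with coefficients of degree at most $0$. Hence
\begin{equation}
\label{eq:cramer}
 \max_{0\le i\le n+1}(\deg F_i-t_iL)=\max_{i\in S}(\deg F_i-t_iL)
 \qquad(F\in\cF).
\end{equation}
Put $\Delta=2n+5$, so that $t_i-\Delta\ge1$ for all $i$. The
requirement that $F_i\in V_{t_i-\Delta}$ for each $i\in S$ amounts to
at most
\[
 n(2\Delta+2)L^2=(2c-8)L^2<\dim\cF
\]
linear conditions. So some non-zero $F\in\cF$ fulfils it. By
\eqref{eq:cramer}, this $F$ satisfies
$\deg F_i\le(t_i-\Delta+1)L$ for all $i=0,\dots,n+1$. In view of
\eqref{eq:value}, we get $h(F)\le(D-2n-4)L$ and
\[
 \deg F(\Xi)\le-(nD-c+\Delta)L=-n(D-2n-4)L-L .
\]
For $L>C$, this contradicts Proposition \ref{prop:zero}.
\end{proof}

\section{Two-adic study}
\label{sec:adic}

Here we prove Theorem \ref{thm:series}. Reduction modulo a prime to an
algebraic series was used for Hankel determinants by Han \cite{H}. We
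pass to higher degrees with a tower of residue fields, in the manner
of MacLane's key polynomials \cite{M}.

\subsection{A transcendence statement}
Let $\cW$ be the ring of series $\sum_{i\in\bZ}c_iz^i$ with
$c_i\in\bZ_2$ and $c_i\to0$ as $i\to-\infty$. It is a complete discrete
valuation ring with uniformizer $2$ and residue field $\bF_2((z))$.
Let $\cK$ be the closure of $\bQ(z)$ in the field $\cW[1/2]$. It is
complete, with residue field $\bF_2(z)$. The substitution
$\varphi\colon z\mapsto z^2$ is a continuous endomorphism of
$\cW[1/2]$ which preserves $\cW$ and $\cK$, and which induces the
squaring map on $\bF_2((z))$. A comparison of coefficients shows that
its fixed field is $\bQ_2$. We have $\Theta\in\cW$ and
\begin{equation}
\label{eq:mahler}
 \varphi(\Theta)=\Theta/(1-z).
\end{equation}

\begin{lemma}
\label{lemma:trans}
The series $\Theta$ is transcendental over $\cK$.
\end{lemma}

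\begin{proof}
Otherwise, let $\Theta^N+\dots+f=0$ be its minimal equation, with
constant term $f\in\cK\setminus\{0\}$. Applying $\varphi$ and using
\eqref{eq:mahler}, we get $f=(1-z)^N\varphi(f)$ by uniqueness of that
equation. So $\Theta^N/f$ is fixed by $\varphi$, whence
$\Theta^N\in\cK$.

Put $U=(1-z)\Theta$. Then $U\in1+2z\bZ[[z]]$ and $U^N\in\cK$. The
logarithmic series converges on $1+2\cW$ and $\cK$ is closed, so
$\log U=N^{-1}\log U^N\in\cK$. If $i=2^so(i)$ with $o(i)$ odd, the
product defining $\Theta$ shows that the coefficient of $z^i$ in
$\log U$ is
\[
 -\frac1i\Big(1+\sum_{k=0}^s2^k\Big)=-\frac{2}{o(i)} .
\]
Therefore $\cK\cap\cW$ contains
\[
 -\frac14\log U-\frac{z}{2(1-z)}=\sum_{i\ge1}\frac{1-o(i)}{2\,o(i)}\,z^i .
\]
The reduction of this series lies in $\bF_2(z)$, so its coefficients
are ultimately periodic, say with period $2^sm$ where $m$ is odd. But
the coefficient of $z^i$ is $1$ if and only if $o(i)\equiv3\pmod4$. For
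every odd $u\ge1$, it thus takes different values at $i=2^su$ and at
$i=2^s(u+2m)$, a contradiction.
\end{proof}

\subsection{A tower of fields}
For $N\ge1$, let $\cM_N\subset\bF_2((z))$ be the reduction modulo $2$
of
\[
 \cW\cap\big(\cK+\cK\Theta+\dots+\cK\Theta^{N-1}\big).
\]

\begin{lemma}
\label{lemma:tower}
If $N$ is a power of $2$, then $\cM_N$ is a field of degree $N$ over
$\bF_2(z)$.
\end{lemma}

\begin{proof}
Let first $N$ be arbitrary. Since $\cK$ is complete, all norms on a
finite dimensional $\cK$-vector space are equivalent. So, by Lemma
\ref{lemma:trans}, the above intersection is a free module of rank $N$
over $\cK\cap\cW$. Its elements in $2\cW$ are divisible by $2$ within
the module, hence $\cM_N$ has dimension $N$ over $\bF_2(z)$. By
\eqref{eq:mahler} the module is stable under $\varphi$, so $\cM_N$ is
stable under squaring. It is also clear that
$\cM_N\subset\cM_{N+1}$ and $\cM_N\cM_{N+1}\subseteq\cM_{2N}$.

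We have $\cM_1=\bF_2(z)$. Suppose that $\cM_N$ is a field, and pick
$\theta\in\cM_{N+1}\setminus\cM_N$. Then
$\theta^2\in\cM_{N+1}=\cM_N+\bF_2(z)\theta$. So $\cM_N+\cM_N\theta$ is
a field of degree $2N$ over $\bF_2(z)$. It is contained in $\cM_{2N}$
and has the same dimension, so the two are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:series}}
On expanding the coefficients of the $g_i$ in a basis of their
$\bQ$-span, we may assume that $g_i\in\bQ[z]$. Choose a basis
$\beta_1,\dots,\beta_N$ of $\cM_N$ over $\bF_2(z)$ and lift it to
elements $b_1,\dots,b_N$ of $\cW\cap\sum_{i<N}\cK\Theta^i$. By density,
we may take the $b_l$ in $\sum_{i<N}\bQ(z)\Theta^i$, and they form a
basis of that space over $\bQ(z)$. After multiplying them by a
primitive polynomial of $\bZ[z]$, which is a unit of $\cW$, and
changing the $\beta_l$ accordingly, we may take them in
$\bQ[z,\Theta]$.

Fix a non-zero $f\in\bQ[z]$ with $f\Theta^i\in\sum_l\bQ[z]b_l$ for all
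$i<N$. For $g=\sum g_i\Theta^i$, we then have $fg=\sum_lf_lb_l$, where
the $f_l\in\bQ[z]$ are not all zero and have degree at most $\ell+C'$,
with $C'$ depending only on $N$. Multiplying $g$ by a non-zero
rational number, we may assume that the $f_l$ have integer
coefficients, not all even. The reduction of $fg$ is then the non-zero
element $\beta=\sum_l\bar f_l\beta_l$ of the function field $\cM_N$,
and
\[
 \ord g\le\ord(fg)\le\ord\beta .
\]
As $\ord$ is the valuation of a place of $\cM_N$, the number
$\ord\beta$ is at most the degree of the polar divisor of $\beta$. The
polar divisor of $z$ has degree $N$. So that of $\beta$ has degree at
most $N(\ell+C')$ plus the sum of the degrees of the polar divisors of
$\beta_1,\dots,\beta_N$. \qed

\section{Application to the exponents of $\xi$}
\label{sec:applic}

\begin{theorem}
\label{thm:wn}
Let $n=2^r-1$ with $r\ge1$. Then $w_n(\xi)=w_n^*(\xi)=n$.
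\end{theorem}

\begin{proof}
Put $c=2(n+1)(n+2)$ and fix an integer $D>n+c$. Take $\lambda$ as in
Theorem \ref{thm:aux}, and choose $m_0\ge D$ such that this theorem
applies to $L=\lambda m$ for all $m\ge m_0$. For each of the finitely
many integers $m$ with $m_0\le m\le5m_0$, fix $n+1$ polynomials as in
that theorem, and clear their denominators so that they specialize at
each $\ux_k$ to elements of $\bZ[T]$. The determinant of their
coefficients is a non-zero element of $R$, so it does not vanish at
$\ux_k$ for large $k$, by Lemma \ref{lemma:growth}. With Lemma
\ref{lemma:special}, this shows that for each number
\begin{equation}
\label{eq:Z}
 Z=Q_k^{\lambda m}
 \qquad(m_0\le m\le5m_0,\ k\text{ large})
\end{equation}
there are linearly independent $P_0,\dots,P_n\in\bZ[T]$ of degree at
most $n$ with
\[
 H(P_i)\ll Z^{D+1}
 \et
 |P_i(\xi)|\ll Z^{-(nD-c)} .
\]
Here and below, the implied constants do not depend on $k$ or $m$.

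Each large real number $X$ satisfies $X\le Z\le X^{1+1/D}$ for some
$Z$ of the form \eqref{eq:Z}. Indeed, choose $k$ with
$Q_k^{\lambda m_0}\le X<Q_{k+1}^{\lambda m_0}$, note that
$Q_{k+1}\le Q_k^5$ for large $k$, and take the least $m\ge m_0$ with
$Q_k^{\lambda m}\ge X$.

Now let $P\in\bZ[T]$ have degree at most $n$ and large height $H$, and
choose $Z$ in this way for $X=H^{1/(D-n-c)}$. After renumbering,
$P,P_1,\dots,P_n$ are linearly independent, so the determinant of their
coefficients is a non-zero integer. It is unchanged if we replace the
constant terms by the values at $\xi$. Hence
\[
 1\ll|P(\xi)|\,Z^{n(D+1)}+H\,Z^{(n-1)(D+1)-(nD-c)} .
\]
The last term equals $HZ^{-(D-n-c+1)}\le1/X$, and can be discarded for
large $H$. Thus $|P(\xi)|\gg Z^{-n(D+1)}$, and so
\[
 w_n(\xi)\le\frac{n(D+1)(1+1/D)}{D-n-c}.
\]
Letting $D\to\infty$ and recalling that $w_n(\xi)\ge n$, we obtain
$w_n(\xi)=n$. Finally, Wirsing's inequalities (see
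\cite[Chap.~3]{Ba}) state that every transcendental real number
satisfies
\[
 \frac{w_n}{w_n-n+1}\le w_n^*\le w_n .
\]
They give $w_n^*(\xi)=n$.
\end{proof}

\begin{corollary}
\label{cor:all}
We have $n\le w_n(\xi)\le2n-1$ for every $n\ge1$.
\end{corollary}

\begin{proof}
The sequence $(w_n(\xi))_{n\ge1}$ is non-decreasing, and the interval
$[n+1,2n]$ contains a power of $2$.
\end{proof}

\section{Quadratic approximations}
\label{sec:quad}

Corollary \ref{cor:all} gives $w_2^*(\xi)\le w_2(\xi)\le3$. The
following proposition shows that $w_2^*(\xi)\ge3$, and thereby
completes the proof of Theorem \ref{thm:main}. It rests on the fact
that these periodic approximations have height at most about the square
root of the size of the matrix of their period.

\begin{proposition}
For $k\ge1$, the quadratic numbers
\[
 \alpha_k=[0;\overline{a_0,\dots,a_{2^{k+1}-1}}\,]
\]
satisfy $0<|\xi-\alpha_k|\ll H(\alpha_k)^{-4}$, and infinitely many of
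them are distinct.
\end{proposition}

\begin{proof}
The column with entries $1$ and $\alpha_k$ is an eigenvector of
$A_{k+1}$. By \eqref{eq:psi}, the non-scalar matrix $A_{k+1}-I$ is a
multiple of $A_kE$. So this column is also an eigenvector of $A_kE$, a
non-scalar integer matrix with entries $\ll q_k$. Therefore
$H(\alpha_k)\ll q_k$. As $\xi$ and $\alpha_k$ share their first
$2^{k+1}$ partial quotients, \eqref{eq:cf} gives
\[
 |\xi-\alpha_k|\le q_{k+1}^{-2}\ll q_k^{-4}\ll H(\alpha_k)^{-4}.
\]
The remaining assertions hold because the $\alpha_k$ converge to the
transcendental number $\xi$.
\end{proof}

\end{document}
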